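\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Gal}{Gal}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\B{\mathbb B}
\newcommand\Ga{\mathbb G_a}
\newcommand\cO{\mathcal O}
\newcommand\cB{\mathcal B}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cZ{\mathcal Z}
\newcommand\Gr{\mathcal Gr}
\newcommand\bb{\mathbf b}
\newcommand\vp{\varpi}
\newcommand\ve{\varepsilon}
\newcommand\ld{\lambda}
\newcommand\om{\omega}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ov{\overline}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand\thethm{\Alph{thm}}

\begin{document}
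\title{Intersections of Irreducible Components of Affine Deligne-Lusztig Varieties via Crystal Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crystal bases parametrize the $J_b(F)$-orbits of irreducible components of affine Deligne-Lusztig varieties.
We prove that for $b=1$, every split group and every cocharacter, they also determine which components meet.
The key is that each component passes through all the rational points of the smallest Schubert variety containing it.
For any unramified group and any basic $b$, we show that a component stable under an Iwahori subgroup of $J_b(F)$ contains a fixed point of that subgroup.
\end{abstract}

\section{Introduction}
\label{introduction}
Fix a non-archimedean local field $F$, of equal or mixed characteristic, with ring of integers $\cO_F$, uniformizer $\vp$ and residue field $\F_q$ of characteristic $p$.
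We write $L$ for its completed maximal unramified extension, $\cO$ for the ring of integers of $L$, $k=\ov\F_q$ for the residue field and $\sigma$ for the Frobenius.

Let $G\supset B\supset T$ be a connected reductive group over $\cO_F$, a Borel subgroup and a maximal torus.
Put $K=G(\cO)$.
For a dominant cocharacter $\mu$, let $\Gr_\mu=K\vp^\mu K/K$, and let $\Gr_{\le\mu}$ be its closure in the affine Grassmannian $\Gr=G(L)/K$.
The closed affine Deligne-Lusztig variety attached to $b\in G(L)$ is
$$X_{\le\mu}(b)=\{xK\in\Gr\mid x^{-1}b\sigma(x)K\in \Gr_{\le\mu}\}.$$
The group $J_b(F)$ of fixed points of $\sigma_b=\mathrm{Ad}(b)\circ\sigma$ in $G(L)$ acts on it.

The irreducible components of these varieties have been classified.
The Chen-Zhu conjecture says that their $J_b(F)$-orbits are counted by a weight space of the crystal basis $\B_\mu$ of the irreducible module $V_\mu$ of the dual group.
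It was proved by Nie \cite{Nie} and Zhou-Zhu \cite{ZZ}, after the work of Xiao-Zhu \cite{XZ} for unramified $b$.
The stabilizers are very special parahoric subgroups \cite{HZZ}.
Explicit constructions of the component attached to $\bb\in\B_\mu$ were given in \cite{XZ} and, for $\mathrm{GL}_n$ and superbasic $b$, by Shimada \cite{Shimada}.
Both use the cocharacter
$$\xi(\bb)=\sum_i\ve_i(\bb)\om_i,$$
where the $\om_i$ are the fundamental coweights and $\ve_i(\bb)=\max\{m\mid \tilde e_i^m\bb\neq0\}$.
See \cite{Sadhukhan} and \cite{ShimadaJ} for recent work on components and strata.

The next question is how the components meet.
For $\mathrm{GU}(1,n-1)$, Vollaard-Wedhorn \cite{VW} answered it in terms of the Bruhat-Tits building, and there is a similar picture in the fully Hodge-Newton decomposable case \cite{GHN}.
Beyond this case, the results we know concern particular groups, such as $\mathrm{GL}_3$ \cite{ShimadaGL3} and $\mathrm{GU}(2,n-2)$ \cite{FI}.
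The difficulty is that the above constructions give only an open subset of each component.
Fox-Imai \cite{FI} showed that its closure is not obtained by simply closing up the defining conditions.

Our main result answers the question for split groups and $b=1$, with no restriction on the type, on $\mu$ or on $F$.
The usual reductions allow us to take $G$ adjoint and simple.
We take $\mu$ in the coroot lattice, as otherwise $X_{\le\mu}(1)$ is empty.
Then the irreducible components are the varieties $jX_\bb$, where $j\in G(F)/G(\cO_F)$ and $\bb$ runs over the set $\B_\mu(0)$ of elements of weight $0$ (see \S\ref{components}).
The rational points $\Gr(\F_q)=G(F)/G(\cO_F)$ all lie in $X_{\le\mu}(1)$.
They play the role of the superspecial points.
For dominant $\ld$, let $\ld^*$ be the dominant conjugate of $-\ld$.

\begin{thm}
\label{A}
Let $G$ be split, adjoint and simple, and let $\bb,\bb'\in\B_\mu(0)$.
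\begin{enumerate}[(i)]
\item The component $X_\bb$ lies in $\Gr_{\le\xi(\bb)}$ and contains every point of $\Gr_{\le\xi(\bb)}(\F_q)$.
\item For $j,j'\in G(F)$, we have
$$jX_\bb\cap j'X_{\bb'}\neq\emptyset\quad\Longleftrightarrow\quad j^{-1}j'K\in\Gr_{\le\xi(\bb)+\xi(\bb')^*}.$$
In this case, the intersection contains a rational point.
\item Each rational point lies on exactly $\sum_{\bb\in\B_\mu(0)}|\Gr_{\le\xi(\bb)}(\F_q)|$ irreducible components of $X_{\le\mu}(1)$.
\end{enumerate}
\end{thm}

Thus $jX_\bb$ behaves like a ball in the building of $G(F)$, with center $j$ and radius $\xi(\bb)$.
In terms of the semi-module stratification, (i) implies that $X_\bb$ meets the Iwahori orbit of $\vp^\ld$ exactly when $\ld$ is a weight of $V_{\xi(\bb)}$.
Note that $X_\bb$ can be much smaller than $\Gr_{\le\xi(\bb)}$.
In the example of \S\ref{example}, the dimensions are $29$ and $270$.

One step of the proof works for all groups and all basic $b$.
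In particular, it applies to the varieties which uniformize basic loci of Shimura varieties at hyperspecial level.
Recall that an Iwahori subgroup of $G(L)$ has exactly one fixed point on each connected component of $\Gr$.

\begin{thm}
\label{B}
Let $G$ be any connected reductive group over $\cO_F$, let $b$ be basic, and let $I'\subset G(L)$ be a $\sigma_b$-stable Iwahori subgroup.
Every irreducible component of $X_{\le\mu}(b)$ which is stable under $I'\cap J_b(F)$ contains a point fixed by $I'$.
In particular, all such components in one connected component of $\Gr$ have a point in common.
\end{thm}

By \cite[Theorem 3.1.1]{ZZ}, every component satisfies the hypothesis for some $I'$.
We do not prove the full analogue of Theorem \ref{A} for non-split $G$ or for other $b$.

The closest result to Theorem \ref{A} (i) that we know is due to Boixeda Alvarez \cite{BA}.
He showed that the torus fixed points on the components of a certain affine Springer fiber of type $A$ form Bruhat intervals.
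His proof contracts to the fixed points by a torus action.
The torus does not act on $X_{\le\mu}(b)$, and we use wild ramification in its place.
We choose a point of the component over an extension of $k((s))$, and observe that its specialization is fixed by the monodromy of a Lang torsor.
When the monodromy is large, this determines the specialization.
The model is the point at infinity of an Artin-Schreier curve.
Theorem \ref{A} then follows by an induction on the rank and the radius.

Here is the plan of the paper.
Notation is collected in \S\ref{notation}, and the facts we need on crystals in \S\ref{crystal}.
In \S\ref{main}, we introduce a class of varieties which includes the $X_\bb$, state Theorem \ref{mainthm} for this class, and deduce Theorem \ref{A}.
Theorem \ref{B} and Theorem \ref{mainthm} are proved in \S\ref{proof}.

\section{Notations}
\label{notation}
The notation of \S\ref{introduction} remains in force.

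\subsection{Basic Notations}
All varieties are taken up to perfection and are identified with their $k$-points.
Schubert varieties in $\Gr$ are then perfections of projective varieties (\cite{Zhu}, \cite{BS}).
We give $K$ the Zariski topology coming from its quotients $G(\cO/\vp^m)$.
For a perfect field $E\supset k$, the $E$-points of a (pro-)variety $X$ over $k$ are denoted by $X(E)$.
The Teichm\"uller lift of $y$ is $[y]$.

Let $\Phi\supset\Phi_+\supset\{\alpha_1,\ldots,\alpha_r\}$ be the roots, positive roots and simple roots of $G$ over $L$, and let $W_0$ be the Weyl group.
Let $U$ be the unipotent radical of $B$, and let $B^-$ be the opposite Borel subgroup.
Fix parametrizations $x_\beta\colon\Ga\to U_\beta$ of the root subgroups, defined over $\cO_F$ when $G$ is split.
Let $\pr_i\colon U\to\Ga$ be the $\alpha_i$-coordinate.

Write ${}^\ld g=\vp^\ld g\vp^{-\ld}$.
For dominant $\xi$, put
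$$N=U(\cO),\quad \cB^-=B^-(\cO),\quad N_\xi={}^\xi N,\quad Q_\xi=K\cap{}^\xi K.$$
The big cell $N\cB^-\cong N\times\cB^-$ is open in $K$.
The group $Q_\xi$ is the stabilizer of $\vp^\xi K$ in $K$.
It is connected, it contains $\cB^-$, and $N_\xi\cB^-$ is open and dense in it.

Let $\Pi(\xi)$ be the set of weights of $V_\xi$.
It consists of the $W_0$-conjugates of the dominant $\nu\le\xi$.
Comparing $V_{\xi+\xi'}$ with $V_\xi\otimes V_{\xi'}$, we get
\begin{equation}
\label{sum}
\Pi(\xi+\xi')=\Pi(\xi)+\Pi(\xi').
\end{equation}

\subsection{Levi Subgroups}
\label{Levi}
Except in \S\ref{fixed}, we assume from now on that $G$ is a Levi subgroup, containing a split maximal torus, of a split adjoint simple group.
This class of groups is closed under taking Levi subgroups containing $T$.
For such $G$, at most one irreducible component of $\Phi$ is not of type $A$.
Moreover, there are $\om_i\in X_*(T)$ with $\la\alpha_j,\om_i\ra=\delta_{ij}$, and we fix a choice of them.

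A Levi subgroup $M\supset T$, standard or not, is equipped with the Borel subgroup $B\cap M$.
Objects attached to $M$ carry the superscript $M$.

\section{Crystal Bases}
\label{crystal}
Let $\mu$ be a dominant element of the coroot lattice, and let $\rho$ be the half sum of the positive roots.
We use the following consequences of the geometric Satake equivalence.
See \cite{MV} and \cite{BG}, and see \cite{Zhu} and \cite[\S3]{XZ} for mixed characteristic.

\begin{theo}
\label{MV}
\begin{enumerate}[(i)]
\item The variety $(U(L)K/K)\cap\Gr_{\le\mu}$ is equidimensional of dimension $\la\rho,\mu\ra$, and its irreducible components are indexed by $\B_\mu(0)$.
If $R_\bb\subset U(L)$ is the inverse image of the component indexed by $\bb$, then the minimum of the valuation on $\pr_i(R_\bb)$ is $-\ve_i(\bb)$.
\item For dominant $\ld$, the number of irreducible components of $\Gr_\ld\cap\vp^\ld\Gr_{\le\mu}$ of dimension $\la\rho,\mu\ra$ is the multiplicity of $V_\ld$ in $V_\ld\otimes V_\mu$.
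This is the number of $\bb\in\B_\mu(0)$ with $\ve_i(\bb)\le\la\alpha_i,\ld\ra$ for all $i$.
\end{enumerate}
\end{theo}

The formula in (i) is the definition of the crystal structure by retraction to the Levi subgroups of semisimple rank one.
The last sentence of (ii) is the tensor product rule for crystals.
The next lemma is known (cf.\ \cite{Anderson}, \cite[Lemma 3.2.7]{XZ}), and we recall the argument.

\begin{lemm}
\label{bounded}
For $\bb\in\B_\mu(0)$ and dominant $\ld$, we have ${}^\ld R_\bb\subset N$ if and only if $\ve_i(\bb)\le\la\alpha_i,\ld\ra$ for all $i$.
\end{lemm}
\begin{proof}
The condition is necessary by Theorem \ref{MV} (i).
Each irreducible component of $\Gr_\ld\cap\vp^\ld\Gr_{\le\mu}$ is $\cB^-$-stable.
So it meets the open subset $N\vp^\ld K/K$ of $\Gr_\ld$, because each $B^-$-orbit in a partial flag variety meets the open $U$-orbit.
This subset is closed in $U(L)\vp^\ld K/K$.
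Hence the components counted in Theorem \ref{MV} (ii) give distinct elements $\bb$ with ${}^\ld R_\bb\subset N$.
By counting, every $\bb$ satisfying the condition occurs.
\end{proof}

\section{Irreducible Components and Rational Points}
\label{main}
\subsection{Construction}
Call $u\in N$ {\it regular} if all the $\pr_i(u)$ are units.

\begin{defi}
Let $\xi$ be dominant.
A {\it $\xi$-cycle} is a closed irreducible subset $\cZ\subset K$ which satisfies $Q_\xi\cZ Q_\xi=\cZ$ and contains a regular element of $N$.
Put
$$D(\cZ)=\cZ\cap N,\qquad Y(\cZ)=\{g\in K\mid g^{-1}\sigma(g)\in\cZ\},$$
and let $C(\xi,\cZ)$ be the closure of $Y(\cZ)\vp^\xi K/K$ in $\Gr$.
\end{defi}

Clearly $C(\xi,\cZ)$ is $G(\cO_F)$-stable and lies in $\Gr_{\le\xi}$.

Fix an order on $\Phi_+$.
For $a\in\cO^r$ and $\beta=\sum_i m_i\alpha_i$, write $a^\beta=\prod_ia_i^{m_i}$, and define
$$a\cdot\prod_{\beta\in\Phi_+}x_\beta(y_\beta)=\prod_{\beta\in\Phi_+}x_\beta(a^\beta y_\beta).$$
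If $u$ is regular, then $a\mapsto a\cdot u$ maps the $i$-th coordinate axis of $\cO^r$ isomorphically onto $U_{\alpha_i}(\cO)$.

\begin{lemm}
\label{irreducible}
Let $\cZ$ be a $\xi$-cycle.
\begin{enumerate}[(i)]
\item We have $\cO^r\cdot D(\cZ)\subset D(\cZ)$.
In particular, $U_{\alpha_i}(\cO)\subset D(\cZ)$ for all $i$, and ${}^\eta D(\cZ)\subset D(\cZ)$ for dominant $\eta$.
\item The set $Y(\cZ)$ is irreducible, and $C(\xi,\cZ)$ is the closure of
$$\{n\vp^\xi K\mid n\in N,\ n^{-1}\sigma(n)\in D(\cZ)\}.$$
\end{enumerate}
\end{lemm}
\begin{proof}
The elements of $(\cO^\times)^r$ act by conjugation by $T(\cO)\subset Q_\xi$, and they are dense in $\cO^r$.
This gives (i).

The proof of (ii) is modeled on the irreducibility criterion for Deligne-Lusztig varieties (cf.\ \cite{BR}).
We work in $G(\cO/\vp^m)$ for large $m$.
The Lang map $g\mapsto g^{-1}\sigma(g)$ is a finite \'etale Galois covering with group $\Gamma=G(\cO_F/\vp^m)$.
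The products $uc$, with $u\in D(\cZ)$ regular and $c\in\cB^-$, form a non-empty open subset of $\cZ$.
So we can choose a regular $u$ in the normal locus of $\cZ$.
Consider the map
$$\cP=Q_\xi\times\cO^r\times Q_\xi\to\cZ,\qquad (g,a,g')\mapsto g(a\cdot u)g',$$
and let $\widetilde\cP\to\cP$ be the pullback of the Lang covering.

Let $H$ be $Q_\xi$ or one of the $U_{\alpha_i}(\cO)$.
It is a connected $\sigma$-stable group, and the inclusion $H\subset\cZ$ lifts to a map $H\to\cP$ sending $1$ to $(1,0,1)$.
Therefore the connected component of $\widetilde\cP$ through $((1,0,1),1)$ is stable under $H^\sigma$.
These groups generate $\Gamma$, since $B^-(\cO_F)$ and the $U_{\alpha_i}(\cO_F)$ generate $G(\cO_F)$.
So $\widetilde\cP$ is connected, and being normal, it is irreducible.

It follows that the fiber of $Y(\cZ)$ over $u$ lies in one irreducible component of $Y(\cZ)$.
Every component meets this fiber, and $Y(\cZ)$ is normal along it.
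Thus $Y(\cZ)$ is irreducible.
Finally, $Y(\cZ)$ is stable under right multiplication by $\cB^-$ and contains $1$, so $(Y(\cZ)\cap N)\cB^-$ is dense in it.
\end{proof}

The heart of the paper is the following theorem.

\begin{theo}
\label{mainthm}
If $\cZ$ is a $\xi$-cycle, then $\vp^\nu K\in C(\xi,\cZ)$ for every $\nu\in\Pi(\xi)$.
\end{theo}

\subsection{Irreducible Components}
\label{components}
In this subsection, $G$ is adjoint and simple.
Let $\bb\in\B_\mu(0)$ and $\xi=\xi(\bb)$.
By Lemma \ref{bounded}, we have ${}^\xi R_\bb\subset N$.
Let $\cZ_\bb$ be the closure of ${}^\xi R_\bb\,\cB^-$ in $K$.
The following is the construction of Xiao-Zhu \cite[\S4.4]{XZ}.
We include a proof, as they exclude some small residue fields.

\begin{prop}
\label{XZ}
The set $\cZ_\bb$ is a $\xi(\bb)$-cycle.
Put $X_\bb=C(\xi(\bb),\cZ_\bb)$.
Then $(j,\bb)\mapsto jX_\bb$ is a bijection from $G(F)/G(\cO_F)\times\B_\mu(0)$ to the set of irreducible components of $X_{\le\mu}(1)$.
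\end{prop}
\begin{proof}
The set $\cR=\{z\in K\mid\vp^{-\xi}z\vp^\xi K\in\Gr_{\le\mu}\}$ is closed and $Q_\xi$-bi-invariant.
Its intersection with the big cell is $(\cR\cap N)\cB^-$, and ${}^\xi R_\bb$ is an irreducible component of $\cR\cap N$.
So $\cZ_\bb$ is an irreducible component of $\cR$.
It is $Q_\xi$-bi-invariant because $Q_\xi$ is connected, and it contains a regular element by Theorem \ref{MV} (i).
By Lemma \ref{irreducible}, $X_\bb$ is an irreducible closed subvariety of $X_{\le\mu}(1)$.
Its dimension is $\dim\cZ_\bb/Q_\xi=\la\rho,\mu\ra$.

Up to the action of $T(F)$, any point of $X_{\le\mu}(1)$ is of the form $nK$, with $n\in U(L)$ and $n^{-1}\sigma(n)\in R_\bb$ for some $\bb$.
By Lang's theorem for $N$, we have ${}^\xi n\in U(F)Y(\cZ_\bb)$, and hence $nK\in G(F)X_\bb$.
So the $jX_\bb$ form a locally finite covering of $X_{\le\mu}(1)$ by irreducible closed subvarieties of the same dimension.
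They are therefore the irreducible components.

The stabilizer of $X_\bb$ is bounded and contains the maximal compact subgroup $G(\cO_F)$, so it equals $G(\cO_F)$.
Different $\bb$ give different orbits because the number of orbits is $|\B_\mu(0)|$ (\cite{Nie}, \cite{ZZ}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, assuming Theorem \ref{mainthm}]
Put $\xi=\xi(\bb)$ and $\xi'=\xi(\bb')$.
By the Cartan decomposition, $\Gr_{\le\xi}(\F_q)$ is the union of the $G(\cO_F)$-orbits of the $\vp^\nu K$ with $\nu\in\Pi(\xi)$.
This proves (i).

For (ii), we may assume that $j=1$ and $j'=\vp^\ld$.
If $X_\bb$ meets $\vp^\ld X_{\bb'}$, then $\Gr_{\le\xi}$ meets $\vp^\ld\Gr_{\le\xi'}$, and hence $\vp^\ld K\in\Gr_{\le\xi+\xi'^*}$.
Conversely, let $\ld\in\Pi(\xi+\xi'^*)$.
By \eqref{sum}, we can write $\ld=\nu-\nu'$ with $\nu\in\Pi(\xi)$ and $\nu'\in\Pi(\xi')$.
Then $\vp^\nu K\in X_\bb\cap\vp^\ld X_{\bb'}$ by (i).

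Again by (i), the base point lies on $jX_\bb$ if and only if $jK\in\Gr_{\le\xi^*}$.
Since $\Gr_{\le\xi^*}$ and $\Gr_{\le\xi}$ have the same number of rational points, (iii) follows.
\end{proof}

\subsection{An Example}
\label{example}
Let $G$ be simply laced, and let $\mu$ be the highest coroot.
Then $\B_\mu(0)=\{\bb_1,\ldots,\bb_r\}$ with $\xi(\bb_i)=\om_i$.
In type $A$, the variety $\Gr_{\le\om_i}$ is a Grassmannian, and $X_{\bb_i}$ consists of the subspaces $V$ such that $V\cap\sigma(V)$ has codimension at most one in $V$.
Theorem \ref{A} (i) is evident in this case.

In type $E_8$, the component $X_{\bb_4}$ has dimension $29$, and $\Gr_{\le\om_4}$ has dimension $270$.
By construction, $X_{\bb_4}$ is the closure of a subvariety of the open orbit $\Gr_{\om_4}$.
Theorem \ref{A} says that it nevertheless contains all the rational points of all the smaller orbits.

\section{Proof of Theorems \ref{B} and \ref{mainthm}}
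\label{proof}
In \S\ref{fixed}, we prove a fixed point lemma and deduce Theorem \ref{B}.
In \S\ref{reductions}, we give four ways of producing points of $C(\xi,\cZ)$.
In \S\ref{weights}, we prove two facts on weights.
In \S\ref{end}, we use them to show that these four ways reach every $\nu\in\Pi(\xi)$.

\subsection{A Fixed Point Lemma}
\label{fixed}
Here $G$ is any connected reductive group over $\cO_F$.
Let $I$ and $I^+$ be the inverse images of $B(k)$ and $U(k)$ in $K$.
Assume that $b$ normalizes $I$ and $T$.
Let $\widetilde\Delta$ be the set of simple affine roots.
For $a\in\widetilde\Delta$, the coordinate along the affine root subgroup of $a$ is a homomorphism $\psi_a\colon I^+\to\Ga$ over $k$.
The map $\sigma_b$ permutes $\widetilde\Delta$, and
\begin{equation}
\label{psi}
\psi_{\sigma_b(a)}(\sigma_b(h))=\kappa_a\psi_a(h)^q\qquad\text{for some }\kappa_a\in k^\times.
\end{equation}

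Let $E$ be the perfection of $k((s))$, and let $\ov E$ be an algebraic closure.
The valuation of $E$ extends uniquely to $\ov E$, and the residue field is $k$.
By properness, we obtain a specialization map
$$\spe\colon\Gr(\ov E)\to\Gr(k).$$
It is $G(L)$-equivariant and $\Gal(\ov E/E)$-invariant.
It sends $C(\ov E)$ into $C$ for any closed subvariety $C\subset\Gr$.

Call positive integers $(m_a)_{a\in\widetilde\Delta}$ {\it independent} if $m_a/m_{a'}\notin p^\Z$ for $a\neq a'$.

\begin{lemm}
\label{fixedlemma}
Let $z\in I^+(E)$ satisfy $\psi_a(z)=c_as^{-m_a}$ for all $a\in\widetilde\Delta$, where $c_a\in k$ and the $m_a$ are independent.
Assume that each $\sigma_b$-orbit in $\widetilde\Delta$ contains some $a$ with $c_a\neq0$.
Let $h\in I^+(\ov E)$ satisfy $h^{-1}\sigma_b(h)=z$.
Then $\spe(hx)$ is fixed by $I$ for every $x\in\Gr(k)$.
\end{lemm}
Note that such an $h$ exists by Lang's theorem.
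\begin{proof}
For $\gamma\in\Gal(\ov E/E)$, the element $g_\gamma=\gamma(h)h^{-1}$ is fixed by $\sigma_b$, so it lies in $I^+(k)$.
It fixes $\spe(hx)$, because
$$g_\gamma\spe(hx)=\spe(\gamma(hx))=\spe(hx).$$

We claim that for each $a\in\widetilde\Delta$, there exists $\gamma$ with $\psi_a(g_\gamma)\neq0$.
It suffices to show that $y=\psi_a(h)$ does not lie in $E$.
Let $o$ be the orbit of $a$, and let $f=|o|$.
Apply the $\psi_{a'}$ with $a'\in o$ to the equation $h^{-1}\sigma_b(h)=z$, and eliminate the other coordinates using \eqref{psi}.
This gives
$$\kappa y^{q^f}-y=\sum_{a'\in o}c'_{a'}s^{-m_{a'}q^{e_{a'}}},$$
where $\kappa\in k^\times$, $e_{a'}\in\Z$, and $c'_{a'}\neq0$ exactly when $c_{a'}\neq0$.
Suppose that $y\in E$, and choose $a'\in o$ with $c_{a'}\neq0$.
Let $y'$ be the sum of the finitely many terms of $y$ with exponent in $-m_{a'}p^\Z$.
By independence, $\kappa (y')^{q^f}-y'$ is a non-zero monomial.
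But this expression vanishes if $y'=0$, and it has at least two terms otherwise.
This proves the claim.

Let $\spe(hx)\in I^+\vp^\ld K/K$.
If this point is not fixed by $I$, then the affine root subgroup of some $a\in\widetilde\Delta$ does not fix $\vp^\ld K$.
The stabilizer of $\vp^\ld K$ in $I^+$ is generated by its intersections with $T(L)$ and the root subgroups, so it lies in $\ker\psi_a$.
Since $\ker\psi_a$ is normal, it also contains the stabilizer of $\spe(hx)$.
This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
After replacing $b$ by a $\sigma$-conjugate, we may assume that $I'=I$.
By Lang's theorem for $I$, we may also assume that $b$ normalizes $T$.
Let $C$ be the given component, and choose $\ld$ such that $C\cap I^+\vp^\ld K/K$ is dense in $C$.
Put
\begin{align*}
Y&=\{h\in I^+\mid h\vp^\ld K\in C\},\\
\cR&=\{z\in I^+\mid\vp^{-\ld}zb\sigma(\vp^\ld)K\in\Gr_{\le\mu}\}.
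\end{align*}
The group $H=I^+\cap{}^\ld K$ is connected.
So $Y$ is an irreducible component of the inverse image of $\cR$ under $h\mapsto h^{-1}\sigma_b(h)$.
By assumption, $Y$ is stable under $(I^+)^{\sigma_b}$.
Hence it is the full inverse image of an irreducible component $\cZ$ of $\cR$.
Both $\cR$ and $\cZ$ are stable under left multiplication by $H$ and under conjugation by $T(k)$.

Let $A$ be the set of $a\in\widetilde\Delta$ such that $\psi_a$ does not vanish identically on $\cZ$.
It meets every $\sigma_b$-orbit $o$.
Otherwise the image of $Y$ in $\Ga^o$ would be the set of $\sigma_b$-fixed points, which is finite with more than one element.

In each connected component of the affine Dynkin diagram, choose one node whose affine root subgroup lies in $H$.
This is possible because a positive combination of the simple affine roots of the component is the constant function $1$.
Let $A_0$ be the set of these nodes.
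There exists $z_0\in\cZ$ with $\psi_a(z_0)\neq0$ for $a\in A\setminus A_0$ and $\psi_a(z_0)=0$ for $a\in A_0$.
The gradients of the $a\notin A_0$ are linearly independent.
So we can find independent $(m_a)_{a\in\widetilde\Delta}$ and $\chi\in X_*(T)$ whose pairing with the gradient of $a$ is $-m_a$ for all $a\notin A_0$.

Multiply $\chi([s])z_0\chi([s])^{-1}$ on the left by the elements with coordinate $s^{-m_a}$ in the affine root subgroups of the $a\in A_0$.
We obtain $z\in\cZ(E)$ as in Lemma \ref{fixedlemma}.
The corresponding $h$ lies in $Y(\ov E)$.
Thus $\spe(h\vp^\ld K)$ is a point of $C$ fixed by $I$.
\end{proof}

\subsection{Points of $C(\xi,\cZ)$}
\label{reductions}
We return to the assumption of \S\ref{Levi}.
Fix a $\xi$-cycle $\cZ$, and write $D=D(\cZ)$ and $C=C(\xi,\cZ)$.

\begin{prop}
\label{wild}
Assume that $\Phi$ is irreducible.
Let $\nu\le\xi$ be dominant, and assume that $\la\beta,\xi-\nu\ra\geq-1$ for all $\beta\in\Phi_+$.
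Then $\vp^\nu K\in C$.
\end{prop}
\begin{proof}
Let $u\in D$ be regular, let $\theta$ be the highest root, and let $m_0,\ldots,m_r$ be independent.
Put
$$z=\bigl(([s^{-m_1}],\ldots,[s^{-m_r}])\cdot u\bigr)\,x_{-\theta}([s^{-m_0}]\vp).$$
Then $z\in I^+(E)\cap\cZ(E)$.
Choose $h\in I^+(\ov E)$ with $h^{-1}\sigma(h)=z$, and put $d=\xi-\nu$.
Since $d$ lies in the coroot lattice, Lemma \ref{fixedlemma} for $b=1$ gives $\spe(h\vp^dK)=K$.

Write $h=nc$, where $n\in N(\ov E)$, and $c\in\cB^-(\ov E)$ is congruent to $1$ modulo $\vp$.
For $\beta\in\Phi_+$, we have ${}^{-d}x_{-\beta}(\vp y)=x_{-\beta}(\vp^{1+\la\beta,d\ra}y)$.
So the hypothesis shows that $c$ fixes $\vp^dK$, and hence $\spe(n\vp^dK)=K$.
Moreover,
$$n^{-1}\sigma(n)=cz\sigma(c)^{-1}\in D(\ov E).$$
By Lemma \ref{irreducible} (i), it follows that ${}^\nu n\in Y(\cZ)(\ov E)$.
Thus $\vp^\nu n\vp^dK={}^\nu n\,\vp^\xi K$ is a point of $C(\ov E)$, and it specializes to $\vp^\nu K$.
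\end{proof}

The other three ways embed smaller varieties of the same kind into $C$.
We start with two observations.
Let $M\supset T$ be a Levi subgroup, and let $\xi=\eta+\zeta$ with $\eta$ and $\zeta$ dominant for $M$.
If $\cZ'$ is a $\zeta$-cycle for $M$, then
\begin{equation}
\label{transfer}
{}^\eta D(\cZ')\subset D\quad\Longrightarrow\quad\vp^\eta C^M(\zeta,\cZ')\subset C.
\end{equation}
This follows from Lemma \ref{irreducible} (ii) for $M$, since $\vp^\eta n\vp^\zeta={}^\eta n\,\vp^\xi$.

Next, let $\cZ_0\subset K$ be closed, irreducible and $\cB^-$-bi-invariant, with $D_0=\cZ_0\cap N\neq\emptyset$.
Let $\zeta$ be dominant.
The sets $N_\zeta\cB^-$ and $D_0\cB^-$ are dense in $Q_\zeta$ and $\cZ_0$ respectively.
So $Q_\zeta\cZ_0Q_\zeta$, $N_\zeta D_0Q_\zeta$ and $N_\zeta D_0N_\zeta\cB^-$ have the same closure, and
\begin{equation}
\label{saturation}
\ov{Q_\zeta\cZ_0Q_\zeta}\cap N=\ov{N_\zeta D_0N_\zeta}.
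\end{equation}

\begin{prop}
\label{sub}
In each of the following cases, there is a $\zeta$-cycle $\cZ'$ for $M$ such that $\vp^{\xi-\zeta}C^M(\zeta,\cZ')\subset C$.
\begin{enumerate}[(i)]
\item $M=G$, and $\zeta$ and $\xi-\zeta$ are dominant.
\item $M$ is a standard Levi subgroup and $\zeta=\xi$.
\item $\Phi$ is simply laced, $M\supset T$ is a Levi subgroup, and $\beta$ is a simple root of $M$ with $\la\beta,\xi\ra>0$.
The cocharacter $\zeta$ has pairing $1$ with $\beta$ and $0$ with the other simple roots of $M$.
\end{enumerate}
\end{prop}
\begin{proof}
We check the hypothesis of \eqref{transfer} for $\eta=\xi-\zeta$.

In (i), take $\cZ'=\ov{Q_\zeta\cZ Q_\zeta}$.
Then $D(\cZ')=\ov{N_\zeta DN_\zeta}$ by \eqref{saturation}.
We conclude from ${}^\eta N_\zeta=N_\xi$, ${}^\eta D\subset D$ and $N_\xi DN_\xi=D$.

In (ii), let $u\in D$ be regular.
Let $a_i$ be $1$ if $\alpha_i$ is a root of $M$, and $0$ otherwise.
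Then $a\cdot u\in D$ is regular for $M$, and $\cZ'=\ov{Q^M_\xi(a\cdot u)Q^M_\xi}$ lies in $\cZ$.

In (iii), let $P\subset M$ be the parabolic subgroup generated by $B^-\cap M$ and $U_\beta$.
Take $\cZ'=\ov{Q^M_\zeta P(\cO)Q^M_\zeta}$.
It contains a regular element, because $Q^M_\zeta$ contains $U_{\beta'}(\cO)$ for the other simple roots $\beta'$ of $M$.
By \eqref{saturation}, we have $D(\cZ')=\ov{N^M_\zeta U_\beta(\cO)N^M_\zeta}$.
So it suffices to prove
\begin{equation}
\label{line}
U_\beta(\vp^{\la\beta,\xi\ra-1}\cO)\subset D\qquad\text{for all $\beta\in\Phi_+$ with $\la\beta,\xi\ra>0$.}
\end{equation}
For simple roots of $G$, this follows from Lemma \ref{irreducible} (i).
Any $\beta$ as in \eqref{line} is reached from such a simple root through a chain of roots, by adding one simple root at a time.
Suppose that \eqref{line} holds for $\beta$ and that $\beta+\alpha$ is a root, where $\alpha$ is simple.
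Let $y\in\vp^{\la\beta,\xi\ra-1}\cO$ and $t\in k^\times$.
Conjugating $x_\beta([t]y)$ by $x_\alpha([t^{-1}]\vp^{\la\alpha,\xi\ra})\in N_\xi$, we get
$$x_\beta([t]y)\,x_{\beta+\alpha}(\pm\vp^{\la\alpha,\xi\ra}y)\in D.$$
Since $D$ is closed, this also holds for $t=0$.
Thus \eqref{line} holds for $\beta+\alpha$.
\end{proof}

\subsection{Weights of Fundamental Representations}
\label{weights}
In this subsection, $\Phi$ is irreducible, and cocharacters are taken modulo the center.
Types, lengths and the numbering of \cite{Bourbaki} refer to the coroot system $\Phi^\vee$.
In the simply laced case, all coroots count as short and have squared length $2$.

Call $(\om_i,\nu)$ an {\it interior pair} if $\nu$ is dominant and $\om_i-\nu=\sum_ld_l\alpha_l^\vee$, where all the $d_l$ are positive integers.

\begin{lemm}
\label{interior}
\begin{enumerate}[(i)]
\item There are no interior pairs in type $A$.
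In types $B$, $C$ and $D$, every interior pair has $\nu=0$.
In types $F_4$ and $G_2$, $\nu$ is zero or fundamental.
In type $E$, $\nu$ is a sum of at most two fundamental coweights.
\item Every interior pair satisfies $\la\beta,\om_i-\nu\ra\geq-1$ for all $\beta\in\Phi_+$, apart from the following pairs in type $E_8$:
\begin{equation}
\label{four}
(\om_4,2\om_8),\quad(\om_4,2\om_1),\quad(\om_4,\om_7+\om_8),\quad(\om_5,2\om_8).
\end{equation}
\end{enumerate}
\end{lemm}
\begin{proof}
In type $A$, each $\om_i$ is minuscule.
In types $B$, $C$ and $D$, the coefficient of $\alpha_1^\vee$ in $\om_i$ is at most $1$, which forces $\nu=0$.
Statement (ii) is trivial for $\nu=0$.
In the exceptional types, we list the interior pairs with $\nu\neq0$ by comparing coefficients of simple coroots, using the plates of \cite{Bourbaki}.

In type $G_2$, the only pair is $(\om_2,\om_1)$.
In type $F_4$, the pairs are $(\om_3,\om_4)$, $(\om_2,\om_1)$, $(\om_2,\om_3)$ and $(\om_2,\om_4)$.
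For the first three of these five pairs $(\om_i,\om_j)$, we have $\om_i-\om_j=s_j\om_j$, where $s_j$ is the simple reflection.
So $\alpha_j$ is the only positive root with negative pairing, and this pairing is $-1$.
For the fourth pair, $\om_2-\om_3$ is a positive short coroot.
For the fifth, $\la\beta,\om_4\ra\le1$ unless $\beta$ is the highest root, in which case $\la\beta,\om_2-\om_4\ra=2$.
This proves (ii) in these types.

For type $E$, the pairs are in the table below.
In type $E_8$, the coefficients of $\om_1,\ldots,\om_8$ are the rows of
$$\left(\begin{smallmatrix}
4&5&7&10&8&6&4&2\\
5&8&10&15&12&9&6&3\\
7&10&14&20&16&12&8&4\\
10&15&20&30&24&18&12&6\\
8&12&16&24&20&15&10&5\\
6&9&12&18&15&12&8&4\\
4&6&8&12&10&8&6&3\\
2&3&4&6&5&4&3&2
\end{smallmatrix}\right),$$
and the last column already leaves only fourteen candidates for $\nu$.
Write $\nu=c\,\om_i+\nu^\perp$ with $\nu^\perp$ orthogonal to $\om_i$.
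The table gives $|\nu^\perp|^2$ in parentheses.
\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{c|c|l}
type&$\om_i$&$\nu$\\ \hline
$E_6$&$\om_4$&$\om_2\,(\frac12)$\\ \hline
$E_7$&$\om_3$&$\om_1\,(\frac12)$\\
&$\om_4$&$\om_1\,(\frac23),\ \om_3\,(\frac23),\ \om_6\,(1)$\\
&$\om_5$&$\om_2\,(\frac45),\ \om_7\,(\frac23)$\\ \hline
$E_8$&$\om_2$&$\om_1\,(\frac78),\ \om_8\,(\frac78)$\\
&$\om_3$&$\om_1\,(\frac12),\ \om_2\,(\frac67),\ \om_7\,(\frac{10}7),\ \om_8\,(\frac67)$\\
&$\om_4$&$\om_1\,(\frac23),\ \om_2\,(\frac12),\ \om_3\,(\frac23),\ \om_5\,(\frac45),\ \om_6\,(\frac65),\ \om_7\,(\frac65),\ \om_8\,(\frac45),$\\
&&$\om_1+\om_2\,(\frac76),\ \om_1+\om_7\,(\frac{28}{15}),\ \om_1+\om_8\,(\frac{22}{15}),\ \om_2+\om_8\,(\frac{13}{10}),$\\
&&$2\om_1\,(\frac83),\ 2\om_8\,(\frac{16}5),\ \om_7+\om_8\,(\frac{16}5)$\\
&$\om_5$&$\om_1\,(\frac45),\ \om_2\,(\frac45),\ \om_3\,(\frac65),\ \om_6\,(\frac34),\ \om_7\,(1),\ \om_8\,(\frac34),$\\
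&&$\om_1+\om_8\,(\frac{31}{20}),\ 2\om_8\,(3)$\\
&$\om_6$&$\om_1\,(1),\ \om_2\,(\frac54),\ \om_7\,(\frac23),\ \om_8\,(\frac23)$\\
&$\om_7$&$\om_8\,(\frac12)$
\end{tabular}
\end{center}
We have $c<1$ because $d_i>0$.
Hence, for $\beta\in\Phi_+$,
$$\la\beta,\om_i-\nu\ra=(1-c)\la\beta,\om_i\ra-\la\beta,\nu^\perp\ra\geq-\sqrt2\,|\nu^\perp|.$$
Apart from the pairs \eqref{four}, we have $|\nu^\perp|^2<2$, and so this integer is greater than $-2$.
\end{proof}

Call $\ld\in\Pi(\om_i)$ {\it extremal} if $\ld\in W_0\om_i$.

\begin{lemm}
\label{extremal}
Every $\nu\in\Pi(\om_i)+\Pi(\om_j)$ can be written as $\ld+\ld'$, where $\ld\in\Pi(\om_i)$, $\ld'\in\Pi(\om_j)$, and at least one of $\ld,\ld'$ is extremal.
Here $i=j$ is allowed.
\end{lemm}
\begin{proof}
In type $G_2$, the non-extremal weights are $0$ for $\om_1$, and $0$ and the short coroots for $\om_2$.
Let $\nu$ be a sum of two non-extremal weights.
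If $i=1$ or $j=1$, then $\nu$ is $0$ or a short coroot, and the claim is clear.
If $i=j=2$, then $\nu$ is $0$, a coroot or twice a short coroot.
Each of these is the sum of a long coroot and an element of $\Phi^\vee\cup\{0\}$.
From now on, we exclude $G_2$.

We first describe the coroots orthogonal to a non-extremal $\ld\in\Pi(\om_i)$.
Assume that $\ld$ is dominant.
Let $J$ be the support of $d=\om_i-\ld$ in the Dynkin diagram.
Since $\la\alpha_l,d\ra\le0$ for $l\neq i$, the set $J$ is connected and contains $i$.
The restriction of $(\om_i,\ld)$ to $J$ is an interior pair, so $J$ is not of type $A$.
If $l\notin J$ is adjacent to $J$, then $\la\alpha_l,\ld\ra>0$.
Hence the coroots orthogonal to $\ld$ form an orthogonal union $\Psi(\ld)\sqcup\Psi'(\ld)$ of two standard Levi subsystems.
The nodes of $\Psi(\ld)$ lie in $J$, and those of $\Psi'(\ld)$ neither lie in $J$ nor are adjacent to it.
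For general $\ld$, we define $\Psi(\ld)$ and $\Psi'(\ld)$ by $W_0$-equivariance.

We claim that
\begin{equation}
\label{move}
\ld+\gamma\in\Pi(\om_i)\qquad\text{for every short coroot $\gamma\in\Psi(\ld)$.}
\end{equation}
We may assume that $\ld$ is dominant and that $\gamma$ is dominant for its irreducible component $S$ of $\Psi(\ld)$.
Let $d_S$ be the part of $d$ supported on $S$.
For a node $l$ of $S$, we have $\la\alpha_l,d_S\ra\geq\la\alpha_l,d\ra\geq0$.
So $d_S$ is a non-zero dominant element of the coroot lattice of $S$, and hence $\gamma\le d_S$.
Thus $\ld+\gamma\le\om_i$.
Since $\gamma$ is short, we have $\la\alpha_l,\gamma\ra\geq-1$ for all $l$.
Equality occurs only for $l$ adjacent to $S$, and then $\la\alpha_l,\ld\ra\geq1$.
So $\ld+\gamma$ is dominant, which proves \eqref{move}.

Now choose $\nu=\ld+\ld'$ with $|\ld|$ maximal, and suppose that neither term is extremal.
Let $\gamma\in\Psi(\ld)$ be short.
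By \eqref{move}, $\ld\pm\gamma$ lie in $\Pi(\om_i)$, and they are longer than $\ld$.
So neither of $\ld'\pm\gamma$ lies in $\Pi(\om_j)$.
It follows that $\gamma$ is orthogonal to $\ld'$, and that $\gamma\notin\Psi(\ld')$ by \eqref{move}.
Therefore all the short coroots of $\Psi(\ld)$ lie in $\Psi'(\ld')$.
By Lemma \ref{interior} (i), this is impossible:
\begin{itemize}
\item In types $B$, $C$ and $D$, the system $\Psi(\ld)$ is irreducible, is not of type $A$, and is spanned by its short coroots.
But $\Psi'(\ld')$ is a Levi subsystem whose components are of type $A$.
\item In type $E$, the rank of $\Psi(\ld)$ is at least $4$.
But the support attached to $\ld'$ contains the nodes $2,3,4,5$, so the rank of $\Psi'(\ld')$ is at most $2$.
\item In type $F_4$, the system $\Psi(\ld)$ contains a short coroot.
But the support attached to $\ld'$ contains the nodes $2,3$, so $\Psi'(\ld')$ is empty.\qedhere
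\end{itemize}
\end{proof}

\subsection{End of the Proof}
\label{end}
\begin{proof}[Proof of Theorem \ref{mainthm}]
We use induction on the semisimple rank $r$ and, for fixed $r$, on $e=\sum_i\la\alpha_i,\xi\ra$.
Write $C=C(\xi,\cZ)$.
Since $C$ is $G(\cO_F)$-stable, we may replace $\nu$ by any $W_0$-conjugate.
If $e=0$, then $\nu=\xi$, and the claim follows from $1\in Y(\cZ)$.

Assume that $e\geq2$.
Write $\xi=\om_i+\om_j+\xi'$ with $\xi'$ dominant.
By \eqref{sum}, we have $\nu=\ld+\ld'+\nu'$ with $\ld\in\Pi(\om_i)$, $\ld'\in\Pi(\om_j)$ and $\nu'\in\Pi(\xi')$.
We can arrange that $\ld$ or $\ld'$ is extremal.
If $i$ and $j$ lie in the same irreducible component of $\Phi$, this is Lemma \ref{extremal}.
Otherwise one of the two components is of type $A$, and it is automatic.
After exchanging $i,j$ and conjugating $\nu$ if necessary, we get
$$\nu\in\om_i+\Pi(\xi-\om_i).$$
So $\vp^\nu K\in C$ by Proposition \ref{sub} (i) for $\zeta=\xi-\om_i$ and the induction hypothesis.

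Assume that $e=1$, so that $\xi=\om_i$ modulo the center.
Take $\nu$ dominant.
If $\xi-\nu$ does not involve all the simple coroots, then $\nu\in\Pi^M(\xi)$ for a proper standard Levi subgroup $M$.
We conclude by Proposition \ref{sub} (ii) and the induction hypothesis.
Otherwise $\Phi$ is irreducible and $(\xi,\nu)$ is an interior pair.
By Lemma \ref{interior} (ii), Proposition \ref{wild} applies unless $G$ is of type $E_8$ and the pair is one of \eqref{four}.

For these four pairs, we use the coordinates of \cite[Plate VII]{Bourbaki}, in which
\begin{gather*}
\om_1=(0^7,2),\quad\om_4=(0^2,1^5,5),\quad\om_5=(0^3,1^4,4),\\
\om_7=(0^5,1^2,2),\quad\om_8=(0^6,1^2).
\end{gather*}
Put $v_4=(3,3,2,2,2,0,0,0)$ and $v_5=(2,2,2,2,2,0,0,0)$.
Reflect first in the root $\frac12(1,-1,-1,-1,-1,1,1,1)$ and then in the root $\frac12(1,-1,-1,-1,1,-1,-1,-1)$.
This sends $v_4$ to $(5,1,0,0,1,1,1,1)$ and $v_5$ to $(4,0,0,0,1,1,1,1)$.
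So $v_i\in W_0\om_i$ for $i=4,5$.

The roots whose last coordinate is $0$ form a Levi subsystem of type $D_7$, and $v_i$ is dominant for its usual positive system.
Extend the latter to a positive system of $\Phi$ for which $v_i$ is dominant.
After changing the coordinates by an element of $W_0$, we may assume that this positive system is $\Phi_+$, so that $\xi=v_i$.
Apply Proposition \ref{sub} (iii) to the Levi subgroup $M$ of type $D_7$, with
$$\beta=(0,0,0,0,1,-1,0,0),\qquad\zeta=(1,1,1,1,1,0,0,1).$$
The set $\Pi^M(\zeta)$ contains $(y,0,0,1)$ for every $y\in\{0,\pm1\}^5$ with an odd number of non-zero entries.
By the induction hypothesis for $M$, the variety $C$ contains $\vp^\ld K$ for
$$\ld=v_i-(1^5,0^3)+(y,0^3).$$
We make the following choices.
\begin{center}
\begin{tabular}{c|c|c|c}
$i$&$y$&$\ld$&conjugate to\\ \hline
$4$&$(0,0,-1,-1,-1)$&$(2,2,0^6)$&$2\om_8$\\
$4$&$(0,0,1,1,-1)$&$(2,2,2,2,0^4)$&$2\om_1$\\
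$4$&$(1,0,0,-1,-1)$&$(3,2,1,0^5)$&$\om_7+\om_8$\\
$5$&$(1,1,-1,-1,-1)$&$(2,2,0^6)$&$2\om_8$
\end{tabular}
\end{center}
For the second row, recall that the lattice vectors of squared length $4$ form a single $W_0$-orbit.
This covers the four pairs \eqref{four}, and the theorem is proved.
\end{proof}

\end{document}
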